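# A rigid analytic regulator in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Pál's regulator for the $K_2$ of Mumford curves to all varieties and all smooth analytic spaces over a complete non-archimedean field, with no condition on the dimension or the reduction. It takes values in the homology of the Berkovich space.

## 1. Introduction

**Motivation 1.1.** Let $X$ be a smooth projective complex variety of dimension $d$. In weight $d+1$, Poincaré duality turns Beilinson's regulator into a map
$$H^{2d+1-m}_{\mathcal M}(X,\mathbb Z(d+1))\to H_m(X(\mathbb C),\mathbb C^*).$$
Over a complete non-archimedean field $k$, Pál [15] found an analogue when $d=m=1$ and $X$ is a Mumford curve. He approximates analytic functions by rational ones and multiplies the tame symbols over a disc, using the fact that $X$ is locally a subdomain of the projective line. His target, a group of harmonic cochains, is the homology group $H_1(X^{an},k^*)$ of the Berkovich space. This suggests a regulator
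$$H^{2d+1-m}_{\mathcal M}(X,\mathbb Z(d+1))\to H_m(X^{an},k^*)$$
for all $d$ and $m$ and for any reduction type.

We construct it as the case $n=1$ of a more general map. Let $\widehat K_n(k)$ be the completed Milnor $K$-group, so that $\widehat K_0(k)=\mathbb Z$ and $\widehat K_1(k)=k^*$. For every separated $k$-scheme $X$ of finite type, possibly singular, and all $m,n\ge0$, we obtain
$$CH_{-n}(X,m+n)\to A_m(X,n)\xrightarrow{\ \mathrm{reg}\ }H^{BM}_m(X^{an},\widehat K_n(k)).$$
Here $A_m(X,n)$ is the homology of the Gersten complex. The map reg commutes with proper push-forward, restriction to open subsets and boundary maps (Theorem 6.2).

The regulator comes from our main result, the analytic reciprocity law of Theorem 4.2. On a smooth analytic space of dimension $d$, take the sheaf of Milnor $K$-groups of degree $n+d$ modulo symbols with an entry close to $1$. Then its top compactly supported cohomology is generated by classes of points, and the sum of the norms from these points is well defined on it.

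Several parts of this picture were known. For discretely valued $k$, Kato [9] constructed a residue with values in $\widehat K_n(k)$. Pál [16] related his regulator to this residue and to the Contou-Carrère symbol, and D. Liu [12] proved reciprocity laws for it on arithmetic surfaces. These results concern relative dimension one. In higher dimension, Besser and Raskind [5] used étale cohomology to define toric regulators for $p$-adic varieties with totally degenerate reduction, subject to some conjectures. Y. Liu [13] used Milnor $K$-sheaves on Berkovich spaces to define tropical cycle classes, and the quotient of $\mathcal O^*$ by all principal units gives the Tate twist in Scholze's Berkovich motives [18]. These last two theories discard the principal units, which our regulator retains. We do not compare our map with that of [5], nor do we determine its kernel or image on projective varieties.

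**Contents 1.2.** Chapter 2 proves an estimate for norms and defines the classes of points. Chapter 3 treats curves, and Chapter 4 proves the reciprocity law in general. Chapter 5 defines the regulator for smooth analytic spaces, recovers Pál's map and computes an example in every dimension. Chapter 6 treats algebraic varieties. Chapter 7 determines the algebraically closed fields over which our trace map is always an isomorphism, and shows that the completion of $K_n(k)$ cannot be omitted.

**Notation 1.3.** The field $k$ is complete for a non-trivial ultrametric absolute value. Analytic spaces are those of Berkovich [2], and sheaves live on the underlying topological space. A *smooth space* is a separated smooth $k$-analytic space of pure dimension. It is locally compact, has no boundary, and is locally étale over an affine space. A point $x$ is *rigid* if its completed residue field $\mathcal H(x)$ is finite over $k$.

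We use proper base change and Verdier duality as in [8]. The groups $H^q_c(X,\mathcal F)$ vanish for $q>d=\dim X$ by [2, Proposition 1.2.18]. Hence $H^d_c$ is right exact, and every open cover gives an exact sequence
$$\bigoplus_{i,j}H^d_c(U_i\cap U_j,\mathcal F)\to\bigoplus_iH^d_c(U_i,\mathcal F)\to H^d_c(X,\mathcal F)\to0.\tag{1}$$

We write $K_*$ for Milnor $K$-theory and $N$ for its norm maps. Residues are normalized by $\partial(\alpha\{t\})=\bar\alpha$, for a uniformizer $t$ and a symbol $\alpha$ of units. For a field $F$ there is Milnor's exact sequence, which contains Weil reciprocity [7, Chapter 7]:
$$K_{m+1}(F(T))\xrightarrow{\partial}\bigoplus_{x\in\mathbb P^1_F\ \mathrm{closed}}K_m(F(x))\xrightarrow{N}K_m(F)\to0.\tag{2}$$

## 2. Milnor $K$-theory modulo small symbols

**Definition 2.1.** Fix $0<\epsilon\le1$. For a field $F$ with an ultrametric absolute value put $U_\epsilon(F)=\{u:|u-1|<\epsilon\}$. An element of $K_*(F)$ is *small* if it lies in the ideal generated by $U_\epsilon(F)\subset K_1(F)$. Let $K^\epsilon_*(F)$ be the quotient by this ideal, and put $\widehat K_n(k)=\varprojlim_{\epsilon\to0}K^\epsilon_n(k)$.

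For discrete valuations the continuity of the norm is due to Kato [9, Proposition 2]; see also [14]. We need it for all the fields $\mathcal H(x)$, with no loss in $\epsilon$.

**Proposition 2.2.** *If $L/F$ is a finite extension of complete fields, then $N_{L/F}$ maps small elements to small elements.*

The proof uses a classical identity.

**Lemma 2.3.** *If $a,b\ne1$ and $|ab|<\epsilon$, then $\{1-a,1-b\}$ is small.*

*Proof.* We may assume $a\neq0$. The elements $(1-a)/(1-ab)$ and $a(1-b)/(1-ab)$ have sum $1$. So $0=\{1-a,a(1-b)\}=\{1-a,1-b\}$ in $K_2^\epsilon$. $\square$

*Proof of Proposition 2.2.* We use induction on $r=[L:F]$, and may assume $r>1$. Consider a symbol $\{1-\theta,b_2,\dots,b_m\}$ with $0<|\theta|<\epsilon$. If $F(\theta)\ne L$, apply the projection formula to $L/F(\theta)$ and then the induction hypothesis.

Suppose $L=F(\theta)$. Let $P$ be the minimal polynomial of $\theta$, put $Q=P/T^r$, and write $b_j=g_j(\theta)$ with $\deg g_j<r$. Our symbol is the residue at $P$ of
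$$\xi=\{1-T,g_2,\dots,g_m,Q\}.$$
The residue at $\infty$ vanishes because $Q(\infty)=1$. Any other non-zero residue occurs at a root $\beta$ of $T(1-T)g_2\cdots g_m$, and such a root has degree less than $r$. By (2) and induction it suffices to show that these residues are small.

If $|\beta|\le|\theta|$, the residue is a multiple of the small element $\{1-\beta\}$. If $|\beta|>|\theta|$, then
$$|1-Q(\beta)|\le|\theta|/|\beta|,$$
since all roots of $P$ have absolute value $|\theta|$. For $\beta=1$ the residue is a multiple of $\{Q(1)\}$, which is small. For $\beta\ne1$ it is a multiple of $\{Q(\beta),1-\beta\}$, which is small by Lemma 2.3. $\square$

**Definition 2.4.** On a good analytic space let $\mathcal K_*$ be the sheaf associated with $U\mapsto K_*(\mathcal O(U))$. Let $\mathcal K^\epsilon_*$ be its quotient by the ideal generated by the functions $u$ with $|u-1|<\epsilon$.

**Lemma 2.5.** *The stalk of $\mathcal K^\epsilon_m$ at $x$ is $K^\epsilon_m(\mathcal H(x))$. Hence the restriction of $\mathcal K_m^\epsilon$ to a closed analytic subspace, or to a fibre of a morphism, is the sheaf $\mathcal K_m^\epsilon$ of that space.*

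*Proof.* Let $A$ be a local ring and $A\to F$ a local homomorphism to a valued field, with dense image. Then $A^*\to F^*/U_\epsilon(F)$ is onto. Moreover every pair $(a,1-a)$ in $F^*$ is congruent modulo $U_\epsilon(F)$ to the image of such a pair in $A^*$. So $K^\epsilon_*(F)$ is the quotient of $K_*(A)$ by the ideal generated by the preimage of $U_\epsilon(F)$. Apply this to $\mathcal O_x\to\mathcal H(x)$, noting that $|u-1|<\epsilon$ is an open condition. $\square$

The same argument shows that $K^\epsilon_*$ is unchanged by completion. It also shows that sections of $\mathcal K^\epsilon_m$ on $\mathbb P^1$ are locally sums of symbols of invertible rational functions.

**Definition 2.6.** Let $Z$ be a locally closed subset of a smooth space, $t$ an analytic function near $Z$, and $Z_t\subset Z$ its zero set. The *Gysin map* $g_t$ is minus the composite
$$H^q_c(Z_t,\mathcal K^\epsilon_m)\xrightarrow{\delta}H^{q+1}_c(Z-Z_t,\mathcal K^\epsilon_m)\xrightarrow{\cdot\{t\}}H^{q+1}_c(Z-Z_t,\mathcal K^\epsilon_{m+1})\xrightarrow{e}H^{q+1}_c(Z,\mathcal K^\epsilon_{m+1}).$$
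Here $\delta$ is the connecting map and $e$ is extension by zero. The map $g_t$ depends only on the values of $t$ at the points of $Z$. It commutes with extension by zero from open subsets, and we usually omit such extensions from the notation.

For $u$ invertible and $j\ge1$ we have
$$g_{ut^j}=j\,g_t,\qquad g_tg_{t'}=g_{t'}g_t.\tag{3}$$
The first identity holds because multiplication by $\{u\}$ commutes with $e$, and $e\delta=0$. The second holds because the connecting maps of two closed subsets anticommute, and so do $\{t\}$ and $\{t'\}$.

**Definition 2.7.** Let $x$ be a rigid point of a smooth space $X$ of dimension $d$. Choose a regular system of parameters $t_1,\dots,t_d$ at $x$, and an open neighbourhood in which $x$ is their only common zero. For $a\in K^\epsilon_n(\mathcal H(x))$ put
$$[x,a]=g_{t_1}\cdots g_{t_d}(a)\in H^d_c(X,\mathcal K^\epsilon_{n+d}).$$
By (3) this class is unchanged if we permute the $t_i$ or multiply them by units. It is also unchanged if we add a multiple of $t_1$ to $t_2$, since $g_{t_2}$ is formed on the zero set of $t_1$. These operations generate $GL_d(\mathcal O_x)$, so $[x,a]$ is independent of the choices. For a global section $s$ of $\mathcal K_*^\epsilon$ we have $s\cdot[x,a]=[x,s(x)a]$.

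## 3. Residues on curves

**Notation 3.1.** Let $C$ be a smooth space of dimension one, and let $m\ge0$. For a relatively compact open subset $W$ with boundary $\partial W$, let $\delta_W$ be the composite
$$H^0(\partial W,\mathcal K^\epsilon_{m+1})\to H^1_c(W,\mathcal K^\epsilon_{m+1})\to H^1_c(C,\mathcal K^\epsilon_{m+1}).$$
Recall that the boundary of an affinoid domain in $C$ is a finite set of non-rigid points.

**Theorem 3.2.** *(i) The classes $[x,a]$ generate $H^1_c(C,\mathcal K^\epsilon_{m+1})$.*

*(ii) On $\mathbb P^1$ we have $[x,a]=[\infty,Na]$, and $a\mapsto[\infty,a]$ is an isomorphism $K^\epsilon_m(k)\to H^1(\mathbb P^1,\mathcal K^\epsilon_{m+1})$.*

We prove this after three lemmas.

**Lemma 3.3.** *Let $\xi$ be a sum of symbols of length $m+1$, whose entries are meromorphic near $\overline W$, with finitely many zeros and poles in $\overline W$ and none on $\partial W$. Then*
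$$\delta_W(\xi)=\sum_{x\in W}[x,\partial_x\xi].$$

*Proof.* Surround the zeros and poles $x$ in $W$ by small open sets $W_x$ with disjoint closures in $W$. As $\xi$ is a section on $\overline W-\bigcup W_x$, naturality of connecting maps gives $\delta_W(\xi)=\sum\delta_{W_x}(\xi)$.

Let $t$ be a uniformizer at $x$. If $W_x$ is small enough, we can write $\xi=\alpha\{t\}+\beta$ away from $x$, where $\alpha,\beta$ are sections on $\overline W_x$ and $\alpha(x)=\partial_x\xi$. Then $\delta_{W_x}(\beta)=0$. Since $\alpha$ is defined on all of $\overline W_x$, the coboundaries of $\alpha|_{\partial W_x}$ and $\alpha(x)$ have sum zero in $H^1_c(W_x-\{x\},\mathcal K^\epsilon_m)$. Multiplying by $\{t\}$ gives $\delta_{W_x}(\alpha\{t\})=g_t(\alpha(x))$. $\square$

**Definition 3.4.** Order the tree $\mathbb A^1$ by putting $x\le y$ if $|f(x)|\le|f(y)|$ for all $f\in k[T]$. For a non-rigid point $y$ and $\xi\in K_{m+1}(k(T))$ put
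$$\operatorname{Res}_y(\xi)=\sum_{x\le y,\ x\text{ rigid}}N\partial_x\xi\in K^\epsilon_m(k).$$

**Lemma 3.5.** *The map $\operatorname{Res}_y$ factors through $K^\epsilon_{m+1}(\mathcal H(y))$.*

*Proof.* We follow the factorization method of [9] and [15, Propositions 2.10 and 2.11]. We must show that $\operatorname{Res}_y\{f,g_1,\dots,g_m\}=0$ when $|f(y)-1|<\epsilon$.

We may assume that $E=\{x:x\le y\}$ contains a rigid point. Over the completed algebraic closure of $k$, the set $E$ then becomes a finite disjoint union of closed discs $E_j$, whose maximal points lie over $y$. Put
$$f_j=\prod_{a\in E_j}(T-a)^{\operatorname{ord}_af}.$$
We claim that $f_j$ has values in $U_\epsilon$ on $\mathbb P^1-E_j$, and that $f/f_j$ has values in $U_\epsilon$ on $E_j$.

Translate so that $E_j=\{|T|\le r\}$, and use the Gauss norm of any radius slightly larger than $r$. In this norm $|f-1|<\epsilon$. Write $f=cT^vh_+h_-$, where
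$$h_+=\prod_{|a|>r}(1-T/a)^{\operatorname{ord}_af},\qquad h_-=\prod_{|a|\le r}(1-a/T)^{\operatorname{ord}_af}.$$
As $|h_\pm-1|<1$, we get $|cT^v-1|<1$. So $v=0$, $|c-1|<1$ and $f_j=h_-$.

Now $A=ch_+-1$ is a power series in $T$, and $B=h_--1$ is a power series in $T^{-1}$ without constant term. Both have norm less than $1$, and $f-1=A+B+AB$. Therefore $\max(|A|,|B|)=|f-1|<\epsilon$. The maximum principle gives the claim.

The function $f_-=\prod f_j$ lies in $k(T)$ and has values in $U_\epsilon$ outside $E$. The function $f_+=f/f_-$ has values in $U_\epsilon$ on $E$. So the residues of $\{f_+,g_1,\dots,g_m\}$ on $E$ are small, as are those of $\{f_-,g_1,\dots,g_m\}$ outside $E$. Proposition 2.2 and Weil reciprocity finish the proof. $\square$

**Lemma 3.6.** *If $\sigma\in H^0(\mathbb A^1,\mathcal K^\epsilon_{m+1})$, then $\operatorname{Res}_y(\sigma_y)=0$ for every non-rigid $y$.*

*Proof.* Suppose not, and choose a maximal chain $\Lambda$ among the non-rigid points with $\operatorname{Res}_y(\sigma_y)\ne0$. The pointwise infimum of these seminorms is a point $y_0$, to which $\Lambda$ converges. On a neighbourhood $V$ of $y_0$, the section $\sigma$ is given by a sum $\xi$ of symbols of rational functions whose finite set $\Sigma$ of zeros and poles misses $V$.

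If $y\in\Lambda$ is low enough, then $y\in V$, and the same points of $\Sigma$ lie below $y$ and below $y_0$. Hence
$$\sum_{x\in\Sigma,\ x<y_0}N\partial_x\xi\ne0\quad\text{in }K_m^\epsilon(k).$$
Group these $x$ according to the branch at $y_0$ which contains them. Some group has non-zero sum. Choose a non-rigid $y'<y_0$ in $V$ on that branch, above all points of the group. Then $\operatorname{Res}_{y'}(\sigma_{y'})\ne0$, contrary to the maximality of $\Lambda$. $\square$

*Proof of Theorem 3.2.* We omit the coefficient sheaf $\mathcal K^\epsilon_{m+1}$.

(i) A class $c\in H^1_c(C)$ comes from a relatively compact open subset. Cover the closure of this subset by open sets $V_1,\dots,V_r$ with the following properties: $\partial V_i$ is a finite set of non-rigid points, $\overline V_i$ lies in the interior of a connected strictly affinoid domain, and $c$ restricts to zero in $H^1(\overline V_i)$.

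Put $B=\bigcup\partial V_i$ and $W_i=V_i-(B\cup V_1\cup\dots\cup V_{i-1})$. These sets are open and disjoint, their boundaries lie in $B$, and their union is $\bigcup V_i-B$. As $B$ is finite, $c=\sum c_i$ with $c_i\in H^1_c(W_i)$. The image of $c_i$ in $H^1(\overline W_i)$ is the restriction of $c$, so it is zero. Hence $c$ is a sum of classes $\delta_{W_i}(s)$.

By additivity we may assume that $s$ is a symbol at one point of $\partial W_i$ and zero at the others. The points of $\partial W_i$ are inequivalent absolute values on the field of meromorphic functions of the affinoid domain containing $\overline V_i$. By weak approximation there are meromorphic functions close to the entries of $s$ at the first point and close to $1$ at the others. Their symbol restricts to $s$, and Lemma 3.3 gives (i).

(ii) The equality $[x,a]=[\infty,Na]$ follows from (2) and Lemma 3.3 with $W=\mathbb P^1$. With (i) it gives surjectivity.

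Suppose $[\infty,a]=0$. Let $E$ be the closed unit disc, $W=\mathbb P^1-E$, and $\xi=a\{T^{-1}\}$. Then $\delta_W(\xi)=0$. The exact sequences of the pairs $(\mathbb P^1,E)$ and $(\overline W,\partial W)$ give sections $s$ on $E$ and $s'$ on $\overline W$ with $s=\xi+s'$ at the point $\partial W$. So $s$ and $\xi+s'$ glue to a section $\sigma$ on $\mathbb A^1$.

Near $\infty$ the section $s'$ is a sum of symbols of invertible rational functions. At the Gauss point $y$ of a large radius, Weil reciprocity therefore gives $\operatorname{Res}_y(\sigma_y)=-a$. So $a=0$ by Lemma 3.6. $\square$

## 4. The reciprocity law

**Notation 4.1.** Fix $n\ge0$. For a smooth space $X$ of dimension $d$ put $\mathbb H(X)=H^d_c(X,\mathcal K^\epsilon_{n+d})$.

**Theorem 4.2.** *Let $X$ be a smooth space.*

*(i) The group $\mathbb H(X)$ is generated by the classes $[x,a]$ with $\mathcal H(x)$ finite and separable over $k$.*

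*(ii) For every morphism $h:X\to Y$ of smooth spaces there is a unique homomorphism $h_*:\mathbb H(X)\to\mathbb H(Y)$ such that*
$$h_*[x,a]=[h(x),N_{\mathcal H(x)/\mathcal H(h(x))}a]$$
*for all rigid $x$ and all $a$.*

*(iii) There is a unique homomorphism $\operatorname{Tr}^\epsilon_X:\mathbb H(X)\to K^\epsilon_n(k)$ with $\operatorname{Tr}^\epsilon_X[x,a]=N_{\mathcal H(x)/k}a$ for all rigid $x$ and all $a$.*

As in the construction of the étale trace [2, §7.2], we use fibrations in curves and glue by (1).

**Remark 4.3.** Let $\pi:X\to S$ be a smooth morphism of smooth spaces, with $\dim X=d$ and $\dim S=d-1$. Let $t$ be a function on an open subset of $X$ whose zero locus $Z$ is étale over $S$. By the bounds on cohomological dimension, the Leray spectral sequence gives
$$\mathbb H(X)=H^{d-1}_c(S,R^1\pi_!\mathcal K^\epsilon_{n+d}),\qquad\mathbb H(Z)=H^{d-1}_c(S,(\pi|_Z)_!\mathcal K^\epsilon_{n+d-1}).$$
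The three arrows of Definition 2.6 come from morphisms in the derived category of sheaves on $X$. Applying $R\pi_!$, we see that $g_t:\mathbb H(Z)\to\mathbb H(X)$ is induced by a map
$$\gamma_t:(\pi|_Z)_!\mathcal K^\epsilon_{n+d-1}\to R^1\pi_!\mathcal K^\epsilon_{n+d}.$$
By proper base change and Lemma 2.5, the stalk of $\gamma_t$ at $s$ is the map $g_t$ of the $\mathcal H(s)$-curve $X_s$.

**Lemma 4.4.** *Assertion (ii) of the theorem holds, apart from uniqueness, for the projection $\mathbb P^1\times Y\to Y$.*

*Proof.* Apply Remark 4.3 with $t=T^{-1}$. By Theorem 3.2(ii) over the fields $\mathcal H(y)$, the map $\gamma_t$ is an isomorphism on all stalks. So $g_t:\mathbb H(Y)\to\mathbb H(\mathbb P^1\times Y)$ is an isomorphism. It sends $[y,b]$ to $[(\infty,y),b]$.

Let $x$ be a rigid point above $y$, and let $t_1,\dots,t_e$ be regular parameters at $y$. The map
$$g_{t_1}\cdots g_{t_e}:H^1(\mathbb P^1_{\mathcal H(y)},\mathcal K^\epsilon_{n+1})\to\mathbb H(\mathbb P^1\times Y)$$
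sends the class of a point on the fibre to the class of the same point on $\mathbb P^1\times Y$. Hence $[x,a]=[(\infty,y),Na]$ by Theorem 3.2(ii), and $g_t^{-1}$ is the required map. $\square$

*Proof of Theorem 4.2.* (i) We use induction on $d=\dim X$, the case $d=0$ being clear. By (1) we may assume that $X$ is étale over $\mathbb A^d$. Let $\pi:X\to S=\mathbb A^{d-1}$ be the projection and $T$ the last coordinate.

Consider all monic polynomials $P'\in\mathcal O(S')[T]$ with invertible discriminant, where $S'\subset S$ is open. The zero locus $Z(P')\subset\pi^{-1}(S')$ is étale over $S$. We claim that the images of the maps $\gamma_{P'}$ generate $R^1\pi_!\mathcal K^\epsilon_{n+d}$.

By Theorem 3.2(i), the stalk at $s$ is generated by classes $[x,a]$ on the curve $X_s$. The minimal polynomial $P\in\mathcal H(s)[T]$ of $T(x)$ is a uniformizer at $x$. Choose a relatively compact open neighbourhood $W$ of $x$ in $X_s$ such that $P$ has no other zero in $\overline W$, and $a$ extends to a sum $\alpha$ of symbols of units near $\overline W$.

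Separable polynomials with coefficients in the image of $\mathcal O_{S,s}$ are dense among the monic polynomials of degree $\deg P$. Choose such a $P'$ with $|P'/P-1|<\epsilon$ on the compact set $\partial W$. Lemma 3.3 gives
$$[x,a]=\delta_W(\alpha\{P\})=\delta_W(\alpha\{P'\})=\sum_{x'\in W,\ P'(x')=0}[x',\alpha(x')].$$
Lift $P'$ to a neighbourhood of $s$. The last sum lies in the image of the stalk of $\gamma_{P'}$, which proves the claim.

The functor $H^{d-1}_c(S,-)$ is right exact and commutes with direct sums. So the images of the maps $g_{P'}:\mathbb H(Z(P'))\to\mathbb H(X)$ generate $\mathbb H(X)$. These maps preserve classes of points, and (i) follows by induction.

(ii) Uniqueness follows from (i), for $X$ and for all its open subsets. By (1), existence is then a local question on $X$.

Locally $X$ is a closed subspace of an open subset of some $\mathbb A^N$. Using the graph of $h$, we may assume that $X$ is closed in an open subset of $(\mathbb P^1)^N\times Y$. Both spaces are smooth, so after shrinking, the ideal of $X$ is generated by functions $t_1,\dots,t_c$, where $c$ is the codimension. At each rigid point of $X$ these functions, together with lifts of regular parameters of $X$, form a regular system of parameters. Hence
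$$g_{t_1}\cdots g_{t_c}:\mathbb H(X)\to\mathbb H((\mathbb P^1)^N\times Y)$$
preserves classes of points. Now apply Lemma 4.4 $N$ times.

(iii) Take $Y$ to be the point $\mathcal M(k)$. $\square$

**Remark 4.5.** Checking on the generators in (i), we see that the traces are compatible with open immersions, with all the maps $h_*$, and with change of $\epsilon$. They are also linear over $K_*(k)$. In the limit they give
$$\operatorname{Tr}_X:H^d_c(X,\mathcal K_{n+d})\to\widehat K_n(k).$$

## 5. The regulator for smooth analytic spaces

**Definition 5.1.** Put $G=\widehat K_n(k)$. For a finite-dimensional Hausdorff analytic space $X$, let $\omega_X=p^!G$, where $p$ is the map of topological spaces from $X$ to a point. Borel–Moore homology is $H^{BM}_m(X,G)=H^{-m}(X,\omega_X)$. If $\mathcal F$ is a bounded complex with $H^q_c(X,\mathcal F)=0$ for $q>0$, Verdier duality gives
$$\operatorname{Hom}(\mathcal F,\omega_X)=\operatorname{Hom}(H^0_c(X,\mathcal F),G).\tag{4}$$
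For a smooth space of dimension $d$, the trace is therefore a morphism $\mathcal K_{n+d}[d]\to\omega_X$. The *regulator* is the induced map
$$\mathrm{reg}:H^{d-m}(X,\mathcal K_{n+d})\to H^{BM}_m(X,\widehat K_n(k)).$$
For $m=d$ its target is $\operatorname{Hom}(H^d_c(X,\mathbb Z),G)$, and $\mathrm{reg}(\xi)(c)=\operatorname{Tr}_X(\xi\cdot c)$.

Next we extend Pál's invariance theorem [15, Theorem 3.11]. A quasi-finite morphism $h:X\to Y$ of smooth spaces of dimension $d$ is flat. Its local degrees define a map $h_!\mathbb Z\to\mathbb Z$, and so a map $h_!:H^d_c(X,\mathbb Z)\to H^d_c(Y,\mathbb Z)$.

**Proposition 5.2.** *Assume that $d=1$, or that $h$ is étale outside a nowhere dense closed analytic subset. Then $\mathrm{reg}(h^*\xi)(c)=\mathrm{reg}(\xi)(h_!c)$ for all $\xi\in H^0(Y,\mathcal K_{n+d})$ and $c\in H^d_c(X,\mathbb Z)$.*

*Proof.* The sheaf $h_!\mathbb Z$ is generated by the images of the maps $\mathbb Z_V\to h_!\mathbb Z$, one for each open $U\subset X$ that is finite over a connected open $V\subset Y$. By right exactness we may assume that $h$ is finite of degree $\nu$ and $c=h^*c'$. Then $h_!c=\nu c'$, so it suffices to show that $\operatorname{Tr}^\epsilon_Xh^*[y,a]=\nu Na$ on a set of generators.

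For $d=1$, (3) gives $h^*[y,a]=\sum_{x\mapsto y}e_x[x,a]$, where $e_x$ is the ramification index. In the other case, removing the branch locus changes nothing, since it has dimension less than $d$ and so points outside it still generate. For these points the same formula holds with $e_x=1$. We conclude from $\sum e_x[\mathcal H(x):\mathcal H(y)]=\nu$. $\square$

**Example 5.3.** Let $X$ be a smooth projective curve with a split semistable model, whose components may have any genus. Then $X^{an}$ retracts onto the dual graph $\Gamma$, and $H_1^{BM}(X^{an},G)$ is the group of $G$-valued harmonic cochains on $\Gamma$.

An oriented edge $e$ corresponds to an annulus $A=\{r_1<|T|<r_2\}$, with $e$ pointing towards smaller $|T|$. Take $r\in(r_1,r_2)$, let $D=\{|T|<r\}\subset\mathbb P^1$, and let $y$ be its boundary point. The class dual to $e$ is the image of $1$ under $H^0(\{y\},\mathbb Z)\to H^1_c(D\cap A,\mathbb Z)$. The traces of $X^{an}$ and $\mathbb P^1$ agree on $A$, so Lemma 3.3 gives
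$$\mathrm{reg}(\xi)(e)=\sum_{x\in D}N\partial_x\xi'\quad\text{in }K^\epsilon_n(k)\tag{5}$$
whenever $\xi'\in K_{n+1}(k(T))$ has the same image as $\xi$ in $K^\epsilon_{n+1}(\mathcal H(y))$.

For $n=1$, the limit of (5) as $\epsilon\to0$ is the limit of products of tame symbols which defines $\{\xi\}_D$ in [15, Theorem 2.2 and Definition 3.1]. On a Mumford curve we may take for $T$ a coordinate on the uniformizing projective line. Thus we recover the regulator of [15, Definition 5.15].

**Example 5.4.** Let $k$ be algebraically closed, let $X=\{r<|T_j|<r^{-1}\}\subset\mathbb A^d$ with $0<r<1$, and let $f\in\mathcal O(X)$ satisfy $|f-1|<1$. Let $c$ be the pull-back of a generator of $H^d_c((r,r^{-1})^d,\mathbb Z)$ under the proper map $(|T_j|)_j$.

The iterated connecting map in Definition 2.7 at the origin of $\mathbb A^d$ is pulled back from $[0,\infty)^d$. So the class of the origin is $\pm\{T_1,\dots,T_d\}c$, and we choose the sign of $c$ so that $\operatorname{Tr}(\{T_1,\dots,T_d\}c)=1$. Then
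$$\mathrm{reg}\{f,T_1,\dots,T_d\}(c)=\lim_{M\to\infty,\ |M|=1}\Big(\prod_{\zeta\in\mu_M^d}f(\zeta)\Big)^{1/M^d},$$
the root being taken in $U_1(k)$. The right side is a multiplicative form of the $p$-adic Mahler measure [4]; compare also the residue in [11].

To prove the formula, call the left side $R$. It lies in $U_1(k)$, since the symbol is small for $\epsilon=1$. Now fix any $\epsilon$. After shrinking $X$ and approximating, we may assume that $f=1+g$, where $g$ is a Laurent polynomial with exponents in $[-l,l]$ and $\sup|g|<1$.

Translation by $\zeta$ fixes $c$. Symbols containing both $f(\zeta T)$ and some $\zeta_j$ vanish, since $f$ has an $M$-th root. So $R^{M^d}$ is the regulator with $f$ replaced by $f_M=\prod_\zeta f(\zeta T)$. This is a Laurent polynomial in the $T_j^M$, and its non-constant terms come from products of at least $M/l$ factors $g(\zeta T)$. Hence $f_M/f_M(1,\dots,1)$ has values in $U_\epsilon$ for large $M$, and $R^{M^d}\equiv f_M(1,\dots,1)$ modulo $U_\epsilon(k)$. Raising to the power $M^d$ is an isometry of $U_1(k)$, and the formula follows.

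## 6. The regulator for algebraic varieties

**Definition 6.1.** Schemes in this chapter are separated and of finite type over $k$. Let $\mathcal C_X=\mathcal C_X(n)$ be the Gersten complex of flasque Zariski sheaves whose sections over $U$ in degree $-m$ are
$$\bigoplus_{x\in U,\ \dim\overline{\{x\}}=m}K_{m+n}(k(x)).$$
Put $A_m(X,n)=H^{-m}(X,\mathcal C_X)$. We use the following facts, the first three from [17].

- A proper map $f:X\to X'$ gives a functorial map $N_f:f_*\mathcal C_X\to\mathcal C_{X'}$.
- A closed immersion $i:Z\to X$ with complement $j:U\to X$ gives an exact sequence $0\to i_*\mathcal C_Z\to\mathcal C_X\to j_*\mathcal C_U\to0$.
- The direct image of $\mathcal C_{\mathbb A^r\times X}(n)$ on $X$ is quasi-isomorphic to $\mathcal C_X(n+r)[r]$.
- For $X$ smooth of pure dimension $d$, the complex $\mathcal C_X$ is quasi-isomorphic to $\mathcal K^M_{n+d}[d]$, where $\mathcal K^M$ is the Zariski sheaf of Milnor $K$-groups [10].

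For a field $F$ we have $CH^q(F,q)=K_q(F)$ by [19], and $CH^q(F,p)=0$ for $p<q$. So the niveau spectral sequence has an edge map $CH_{-n}(X,m+n)\to A_m(X,n)$. For $X$ smooth its source is $H_{\mathcal M}^{2d+n-m}(X,\mathbb Z(d+n))$.

**Theorem 6.2.** *For all $X$ and all $m,n\ge0$ there are homomorphisms*
$$\mathrm{reg}:A_m(X,n)\to H^{BM}_m(X^{an},\widehat K_n(k))$$
*which commute with proper push-forward, with restriction to open subschemes, and with the boundary maps of localization sequences. For $X=\operatorname{Spec}k$ this is the natural map $K_n(k)\to\widehat K_n(k)$. For $X$ smooth of pure dimension it is induced, up to a universal sign, by the regulator of Definition 5.1.*

**Notation 6.3.** Let $\rho:X^{an}\to X$ be the canonical map. For a bounded Zariski complex $\mathcal G$ put $B(\mathcal G)=H^0_c(X^{an},\rho^{-1}\mathcal G)$.

Call $\mathcal G$ *thin* if, for each $m$, its term in degree $-m$ is a direct sum of sheaves supported on closed subsets of dimension at most $m$. The complexes $\mathcal C_X$ and $f_*\mathcal C_X$ are thin. For thin $\mathcal G$ we have $H^q_c(X^{an},\rho^{-1}\mathcal G)=0$ for $q>0$. So (4) applies, the analogue of (1) holds for $B$, and $B$ turns a surjection with thin kernel into a surjection.

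**Lemma 6.4.** *There are maps $\operatorname{tr}_X:B(\mathcal C_X)\to G$, compatible with open and closed immersions, which are induced by $\pm\operatorname{Tr}_{X^{an}}$ for $X$ smooth of pure dimension.*

*Proof.* Let $Y$ be smooth of dimension $d$, let $i:Z\to Y$ be a smooth divisor with equation $t$, and put $q=n+d-1$. The cohomology sheaves of the localization sequence form an extension
$$0\to\mathcal K^M_{q+1,Y}\to j_*\mathcal K^M_{q+1,Y-Z}\xrightarrow{\partial}i_*\mathcal K^M_{q,Z}\to0.$$
Up to a sign depending only on $d$ and $n$, its class is the morphism $i_*\mathcal C_Z\to\mathcal C_Y$. Right multiplication by $\{t\}$ maps the sequence
$$0\to j_!j^{-1}\mathcal K^M_{q,Y}\to\mathcal K^M_{q,Y}\to i_*i^{-1}\mathcal K^M_{q,Y}\to0$$
to this extension, and is surjective on the last terms. As $H^{d-1}_c(Z^{an},-)$ is right exact, $B(\mathcal C_Z)\to B(\mathcal C_Y)$ is compatible, up to a universal sign, with $g_t:\mathbb H(Z^{an})\to\mathbb H(Y^{an})$.

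The map $g_t$ preserves classes of points, and hence traces. We can therefore choose signs $s_d$, with $s_0=1$, such that the maps $\operatorname{tr}_Y=s_d\operatorname{Tr}_{Y^{an}}$ are compatible with all these immersions. Any closed immersion of smooth schemes is locally a composite of them, so the maps are compatible with it too.

For affine $X$, define $\operatorname{tr}_X$ through a closed immersion into a smooth affine scheme. To see that the choice does not matter, it suffices to compare immersions into $\mathbb A^a$ and $\mathbb A^b$. The diagonal immersion into $\mathbb A^{a+b}$ factors through a closed immersion $\mathbb A^a\to\mathbb A^{a+b}$, and likewise for $\mathbb A^b$, so the two traces agree. These traces are compatible with principal open subsets, and therefore glue for any $X$. Compatibility with closed immersions holds by construction. $\square$

For proper $f:X\to X'$, the base change map $\rho^{-1}f_*\to Rf^{an}_*\rho^{-1}$ gives $b_f:B(f_*\mathcal G)\to B(\mathcal G)$. It is natural in $\mathcal G$ and transitive in $f$.

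**Lemma 6.5.** *On $B(f_*\mathcal C_X)$ we have $\operatorname{tr}_{X'}\circ N_f=\operatorname{tr}_X\circ b_f$.*

*Proof.* For closed immersions this is Lemma 6.4.

Next let $f$ be the projection $\mathbb P^N\times X'\to X'$, and let $\sigma$ be a constant section. The quotient of $f_*\mathcal C_X$ by $N_\sigma\mathcal C_{X'}$ has a filtration with graded pieces quasi-isomorphic to $\mathcal C_{X'}(n+r)[r]$, for $1\le r\le N$. The functor $B$ vanishes on these. So $N_\sigma:B(\mathcal C_{X'})\to B(f_*\mathcal C_X)$ is onto, and the assertion for $f$ follows from that for $\sigma$. By composition the lemma holds whenever $X$ is quasi-projective over $k$.

In general, choose a proper map $g:X''\to X$, with $X''$ quasi-projective, such that every point of $X$ has a preimage with the same residue field [6, Lemma 18.3]. Then $N_g:(fg)_*\mathcal C_{X''}\to f_*\mathcal C_X$ is surjective with thin kernel. So every element of $B(f_*\mathcal C_X)$ has the form $N_g\beta$. The lemma for $fg$ and for $g$ gives
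$$\operatorname{tr}_{X'}N_fN_g\beta=\operatorname{tr}_{X''}b_gb_f\beta=\operatorname{tr}_XN_gb_f\beta=\operatorname{tr}_Xb_fN_g\beta.\qquad\square$$

*Proof of Theorem 6.2.* By (4), $\operatorname{tr}_X$ is a morphism $r_X:\rho^{-1}\mathcal C_X\to\omega_{X^{an}}$. Define reg to be pull-back by $\rho$ followed by $r_X$. Lemma 6.4 gives compatibility with restriction to open subschemes and the last two assertions.

By Lemma 6.5 and (4), the two morphisms $\rho^{-1}f_*\mathcal C_X\to\omega_{X'^{an}}$ coincide, one passing through $\rho^{-1}\mathcal C_{X'}$ and the other through $Rf^{an}_*\omega_{X^{an}}$. This is compatibility with proper push-forward.

In particular, for $Z\subset X$ closed with complement $U$, the maps $r_Z$ and $r_X$ extend to a morphism of localization triangles. Its third component $\rho^{-1}j_*\mathcal C_U\to Rj^{an}_*\omega_{U^{an}}$ is determined, by adjunction, by its restriction to $U^{an}$. That restriction is $r_U$, so reg commutes with boundary maps. $\square$

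## 7. The target of the regulator

We now ask when the trace loses no information, so that every homomorphism out of $\mathbb H(X)$ factors through it.

**Theorem 7.1.** *Let $k$ be algebraically closed, with residue field $\tilde k$, and fix $\epsilon$. The following are equivalent.*

*(i) The map $\operatorname{Tr}^\epsilon_X$ is an isomorphism for all $n\ge1$ and all non-empty connected smooth spaces $X$.*

*(ii) It is injective for $n=1$ and $X=\mathbb G_m^{an}$.*

*(iii) The group $|k^*|$ is isomorphic to $\mathbb Q$, and $\tilde k$ is algebraic over a finite field.*

Condition (iii) holds for the completed algebraic closure of any non-archimedean local field.

*Proof.* Clearly (i) implies (ii). Assume (ii). For $a,b\in k^*$ the class $[b,a]-[1,a]$ has trace zero, so it vanishes. Multiplying by $\{T\}$ and taking the trace gives $\{b,a\}=0$. Thus $K^\epsilon_2(k)=0$. This group surjects onto $\Lambda^2|k^*|$, so $|k^*|\cong\mathbb Q$. It then surjects onto $\tilde k^*\otimes\mathbb Q$ by the generalized tame symbol [15, Definition 4.5]. So $\tilde k^*$ is torsion, which gives (iii).

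Assume (iii). The group $k^*/U_\epsilon(k)$ is divisible, and its quotient by torsion is $\mathbb Q$. So $K_2^\epsilon(k)$ is a quotient of $\mathbb Q\otimes\mathbb Q$. It is divisible and, by antisymmetry, killed by $2$, so it vanishes. By Theorem 4.2(i), both sides of the trace are then zero for $n\ge2$.

For any valued extension $L$ of $k$ the group $U_1(L)/U_\epsilon(L)$ is torsion, since the residue characteristic is positive. As $k^*$ is divisible, we obtain
$$\{a,f\}=0\ \text{ in }K_2^\epsilon(L)\qquad(a\in k^*,\ f\in k^*U_1(L)).\tag{6}$$

Let $n=1$. Call two rigid points *equivalent* if $[x,a]=[x',a]$ for all $a\in k^*$. By Theorem 4.2(i) it suffices to show that all rigid points are equivalent. Any two rigid points of a connected space without boundary are joined by a chain of images of connected smooth curves [3, Theorem 4.1.1]. By Theorem 4.2(ii) we may therefore assume that $X$ is a curve. Rigid points are dense, so it suffices to give every point $z$ a neighbourhood whose rigid points are equivalent. We use the local structure of curves and the slope formula [1].

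Let $x,x'$ lie in an open disc or annulus with coordinate $T$. Choose a relatively compact open subdisc or subannulus $W$ containing both. At each point of $\partial W$ the function $f=(T-x)/(T-x')$ lies in $k^*U_1$. So (6) and Lemma 3.3, applied to $\{a,f\}$, show that $x$ and $x'$ are equivalent. This deals with all $z$ not of type 2.

A point $z$ of type 2 has arbitrarily small neighbourhoods $W$, with finite boundary, such that $W-\{z\}$ is a disjoint union of open discs and finitely many open annuli $W_b$. They are indexed by the closed points $b$ of a smooth projective curve over $\tilde k$. Choose a rigid point $x_b\in W_b$ for each $b$.

The Jacobian of this curve has only torsion points over $\tilde k$. So for any $b,b'$ there is a function $\tilde f$ with divisor $M(b-b')$, for some $M>0$. By weak approximation there is a meromorphic function $f$ which reduces to $\tilde f$ at $z$ and has values in $U_\epsilon$ on $\partial W$. By the slope formula, the part of $\operatorname{div}f$ in each $W_{b''}$ has degree $\operatorname{ord}_{b''}\tilde f$. Lemma 3.3 and the previous paragraph give $[x_b,a^M]=[x_{b'},a^M]$ for all $a$. Since $k^*$ is divisible, $x_b$ and $x_{b'}$ are equivalent. $\square$

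Finally, the completion in the target is necessary even on an annulus.

**Proposition 7.2.** *There are a field $k$ and a symbol of three invertible functions on an open annulus whose regulator takes a value outside the image of $K_2(k)\to\widehat K_2(k)$.*

*Proof.* Let $k=\mathbb Q(u_1,v_1,u_2,v_2,\dots)((\pi))$, and put $a_j=u_j\pi^j$ and $b_i=v_i\pi^i$. On the annulus $1<|T|<|\pi|^{-1}$ consider
$$\xi=\Big\{1-T^{-1},\ \prod_i(1-b_iT^{-1}),\ \prod_j(1-a_jT)\Big\}.$$
Truncate the products and apply (5) and Weil reciprocity. Up to sign, the regulator of $\xi$ along the annulus is
$$R=\lim_{M\to\infty}\sum_{i,j\le M}\{1-a_j,\,1-a_jb_i\}.$$

Let $D_j=\partial/\partial u_j$ and $D'_i=\partial/\partial v_i$ act on $k$ coefficientwise. The homomorphisms
$$\lambda_{ij}:K_2(k)\to k,\qquad\{a,b\}\mapsto\frac{D_ja\,D'_ib-D'_ia\,D_jb}{ab}$$
send small elements to elements of absolute value less than $\epsilon$, so they extend to $\widehat K_2(k)$. On a finite sum of symbols the matrix $(\lambda_{ij})$ has finite rank. But
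$$\lambda_{ij}(R)=\frac{\pi^{i+j}a_j}{(1-a_j)(1-a_jb_i)},$$
and this matrix has infinite rank by Cauchy's determinant formula. $\square$
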